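\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\allowdisplaybreaks

\begin{document}
\title{Counting Poncelet and Darboux curves\\ in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
We prove closed formulas for the degree of the variety of plane Poncelet
curves of degree $c$ and for the number of Darboux configurations of degree $c$
through $3c+2$ general points. Both follow from an extension of Lehn's formula
for Hilbert schemes of points, which we derive from one differential equation.
}

\section*{Introduction}

A Darboux configuration $(\Pi,C)$ in the complex projective plane consists of a
union $\Pi$ of $c+1$ lines, no three concurrent, and a curve $C$ of degree $c$
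through all the vertices of $\Pi$. When the lines touch a smooth conic $S$, the
polygon moves in a pencil while $S$ and $C$ stay fixed. Then $(S,C)$ is called a
Poncelet pair and $C$ a Poncelet curve. Darboux configurations depend on $3c+2$
parameters and Poncelet pairs on $2c+5$. For $c=4$ both lead to the hypersurface
of L\"uroth quartics, whose degree $54$ was found by Morley \cite{Mo}.

These curves occur as the curves of jumping lines of stable rank-2 bundles $E$
with Chern classes $(0,c)$ and with $h^0(E(1))\ge1$, respectively
$h^0(E(1))\ge 2$ (\cite{B}, \cite{Tr}). The variety of all curves of jumping
lines has a known degree: it is a Donaldson number by \cite{LT}, and these
numbers are given by G\"ottsche's formula (\cite{G}, \cite{GNY1}). Less was known
about the two classical subvarieties. Ellingsrud and Str\o mme \cite{ES2} counted
Darboux configurations for $c\le 9$ with Bott's formula. Toma \cite{To} proved
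that a general Poncelet curve of degree $c\ge5$ determines its conic, and
described a birational model of the variety $Pon_c$ of Poncelet curves for odd
$c$, leaving its degree open. In the preprint \cite{Se}, S\'epulcre obtained
lengthy expressions for this degree by wall-crossing, and evaluated them as $54$,
$6867$, $618$ for $c=4,5,6$.

In this paper we solve both counting problems in closed form. We show that for
every $c\ge4$
$$
\deg\overline{Pon_c}=\binom{2c-4}{c-2}\,\frac{(c+2)(c-2)(c-3)}{960}\;V(c),
$$
$$
V(c):=4c^6-16c^5-45c^4+160c^3+191c^2-246c-72 .
$$
The first values are $54$, $6867$, $306432$, $7374969$. The third one corrects
\cite{Se}; see Remark 2.3. The number of Darboux configurations whose curve
passes through $3c+2$ general points turns out to be $(3c+2)!$ times the
coefficient of $t^{3c+2}y^{c+1}$ in
$$
\frac{(1+2y)^{11}}{(1+y)^{c+17}}\;
\exp\Big(t(1-3y)+\frac{t^2}{2}\,y(1+y)\Big).
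$$
We also obtain the counts in which $S$ touches given lines or $\Pi$ passes
through given points.

All these numbers are integrals over Hilbert schemes of points. They involve the
Chern classes of one tautological bundle, the Segre classes of another, and
Donaldson's class $\mu$. In the last section we determine the generating series
of such integrals. One of its specializations is Lehn's formula \cite{Le}, proved
in \cite{V} and \cite{MOP}; our argument does not use that formula. Series with a
single total Chern class are studied in \cite{GM} and, with powers of $\mu$, in
\cite{GK}, and related rank-2 computations are in \cite{GNY2}. We pass from
$\mathbb C^2$ to toric surfaces as in \cite{GNY1}. The idea of reading off the
logarithm of a partition function from a non-stationary differential equation
goes back to Braverman and Etingof \cite{BE}. The equation used here is due to
Kaneko \cite{K} and Yan \cite{Y}.

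\section{Preliminaries}

Throughout, $c\ge1$ and $m:=c+1$. We write $[y^n]f$ for the coefficient of $y^n$
in $f$. Our curves lie in the plane $P=\PP(W)$ of lines in a 3-dimensional
vector space $W$. The dual plane is $P^*$, so that $H^0(P^*,\OO(1))=W$.

Let $S\subset P$ be a smooth conic, $S^*\subset P^*$ the conic of its tangents,
and $x$ an affine coordinate on $S^*\cong\PP^1$. Restriction to $S^*$ identifies
$W$ with the polynomials of degree $\le2$ in $x$, and $\ell=(x-a)(x-b)$
represents the point where the tangents $a$ and $b$ meet. A pencil
$\Lambda=\langle f,g\rangle$ of divisors of degree $m$ on $S^*$ defines a curve
of degree $c$,
$$
C(\Lambda):\qquad \frac{f(a)g(b)-g(a)f(b)}{a-b}=0 .
$$
Following \cite{Tr}, we call all the pairs $(S,C(\Lambda))$ {\bf Poncelet pairs}.
The map $\Lambda\mapsto C(\Lambda)$ is the Pl\"ucker embedding, and $C(\Lambda)$
is smooth for general $\Lambda$ (\cite{Tr}). We shall use the following result.

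\medskip
{\bf Theorem.} {\it (\cite{To} for $c\ge5$; Le Potier for $c=4$, see \cite{LT})
For $c\ge4$ the map $(S,C)\mapsto C$ from the variety of Poncelet pairs to
$Pon_c$ is birational.}
\medskip

For $0\le j\le5$ let $p_{c,j}$ be the number of Poncelet pairs for which $S$
touches $j$ general lines and $C$ contains $2c+5-j$ general points. For
$0\le l\le 3c+2$ let $d_{c,l}$ be the number of Darboux configurations for which
$\Pi$ contains $l$ general points and $C$ contains $3c+2-l$ general points.

We recall the compactification of the space of Darboux configurations from
\cite{ES2} and \cite{ELS}. Let $\Hilb$ be the Hilbert scheme of subschemes
$Z\subset P^*$ of length $m$. A line bundle $L$ on $P^*$ gives a bundle
$L^{[m]}$ on $\Hilb$ with fibers $H^0(L|_Z)$. Put
$$
{\cal L}:=\det\OO^{[m]}\otimes\big(\det\OO(-1)^{[m]}\big)^{-1},\quad
\mu:=c_1({\cal L}),\quad {\cal E}:=\OO(-1)^{[m]}\otimes{\cal L}.
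$$
Let $Y\to\Hilb$ be the bundle of lines in ${\cal E}^\vee$ and
$\zeta:=c_1(\OO_Y(1))$. The variety $Y$ is smooth of dimension $3c+2$.

Multiplication by $\ell\in W$ is a map $\OO(-1)^{[m]}\to\OO^{[m]}$. Its
determinant $\det(\ell)$ is a section of $\cal L$. Its adjugate, applied to the
section $1$, is a section of $\cal E$ which is homogeneous of degree $c$ in
$\ell$. This defines a map ${\cal E}^\vee\to S^cW^*\otimes\OO$. After
trivializing ${\cal L}$ at $Z$, it sends a functional $\eta$ on
$H^0(\OO_Z(-1))$ to the form
$$
\ell\longmapsto\det(\ell)\,\eta(\ell^{-1}).
$$
The map is injective on every fiber. Indeed, suppose that $\eta$ kills all the
$\ell^{-1}$, and differentiate at an $\ell_0$ without zeros on $Z$. Then $\eta$
kills all the $\ell_1\cdots\ell_k/\ell_0^{k+1}$, and these span
$H^0(\OO_Z(-1))$. Thus
$$
Y\subset\Hilb\times\PP(S^cW^*),
$$
and $\zeta$ is the hyperplane class of the second factor.

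If $Z$ consists of distinct lines $\lambda_0,\dots,\lambda_c$, the fiber $Y_Z$
is spanned by the forms $\prod_{k\ne i}\lambda_k$. If moreover no three lines are
concurrent, the forms $\prod_{k\ne i,j}\lambda_k$ separate the vertices of the
polygon. Counting dimensions, we see that $Y_Z$ is then the system of all curves
of degree $c$ through the vertices. So the Darboux configurations form a dense
open subset of $Y$.

\medskip
{\bf Lemma 1.1.} {\it If $Z$ lies on a smooth conic $S^*$, then $Y_Z$ consists of
the curves $C(\Lambda)$ with $Z\in\Lambda$. The class $\mu$ has degree $2$ on
every pencil $\Lambda\subset\Hilb$ of divisors on $S^*$.}

\medskip
{\it Proof.} Let $f$ be an equation of $Z$, and identify $\OO(-1)|_{S^*}$ with
the canonical bundle of $S^*$. The functionals on $H^0(\OO_Z(-1))$ are the maps
$\eta_g:\omega\mapsto\sum_Z{\rm Res}\,(g\omega/f)$, where $g$ is a binary form of
degree $m$ taken modulo $f$. For $\ell=(x-a)(x-b)$ we have, up to constant
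factors, $\det(\ell)=f(a)f(b)$ and $\ell^{-1}=dx/((x-a)(x-b))$. The residue
theorem gives
$$
\det(\ell)\,\eta_g(\ell^{-1})=\frac{f(a)g(b)-g(a)f(b)}{a-b}.
$$
The second assertion holds because $f(a)f(b)$ is quadratic in $f$.
\hfill$\Box$

\medskip
The first formula of the next lemma is in \cite{ELS}, where the factor $2$ is
also used in the same way for $c\le4$.

\medskip
{\bf Lemma 1.2.} {\it We have
$$
d_{c,l}=\int_Y\mu^l\zeta^{3c+2-l},\qquad
2p_{c,j}=\int_Yc_{c+j-4}\big(\OO(2)^{[m]}\big)\,\mu\,\zeta^{2c+5-j}.
$$
Moreover $p_{c,0}=\deg\overline{Pon_c}$ for $c\ge4$, and $d_{c,0}=0$ for
$c\le4$.}

\medskip
{\it Proof.} Let $\PP^5$ be the space of conics in $P^*$, with hyperplane class
$h$. The pairs formed by a subscheme and a conic containing it make up the zero
scheme ${\cal H}\subset\Hilb\times\PP^5$ of a section of
$\OO(2)^{[m]}\boxtimes\OO(1)$. Every component of $\cal H$ has dimension at least
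$m+5$. Over the smooth conics, $\cal H$ is a $\PP^m$-bundle. The subschemes of
length $k$ supported at a given point form a family of dimension $k-1$
(\cite{Br}), so every fiber of ${\cal H}\to\PP^5$ has dimension at most $m$.
Hence $\cal H$ is irreducible and generically reduced of dimension $m+5$. Its
preimage $X\subset Y\times\PP^5$ has dimension $2c+6$ and class
$\sum_ic_i(\OO(2)^{[m]})h^{m-i}$.

Each of our conditions asks one of the plane curves $C$, $\Pi$, $S^*$ to contain
a given point. It defines a divisor of class $\zeta$, $\mu$, $h$ respectively.
Impose $k$ such conditions on $X$ or on $Y$, and let the $k$ points vary. The
resulting incidence scheme is fibered over $X$ or $Y$ in products of $k$ curves,
and these curves are reduced in general. So it is equidimensional and
generically smooth. Now project it to the space of the $k$ points. Generic
smoothness and a dimension count show that, for general points, the $k$ divisors
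meet properly in a generically reduced scheme whose generic points lie in any
prescribed dense open set.

On $Y$ this gives the first formula. On $X$ we prescribe the open set where the
conic is smooth. By Lemma 1.1 the intersection of our $2c+5$ divisors is then the
union of the curves $\Lambda\times\{C(\Lambda)\}\times\{S^*\}$, one for each
Poncelet pair to be counted. Hence $2p_{c,j}=\int_X\mu\,h^j\zeta^{2c+5-j}$, which
is the second formula. For $j=0$ the same argument applies to general hyperplanes
of $\PP(S^cW^*)$, so the Theorem above gives $p_{c,0}=\deg\overline{Pon_c}$.

Finally, if $c\le4$, a general $Z$ lies on a smooth conic. By Lemma 1.1 the map
$Y\to\PP(S^cW^*)$ is then not generically finite, and $d_{c,0}=0$.
\hfill$\Box$

\section{The numbers $p_{c,j}$ and $d_{c,l}$}

Let $\Cat_k=\frac1{k+1}\binom{2k}k$ be the Catalan numbers, and put
$\Cat_{-1}:=-\frac12$. Define polynomials $H_N(y)$ and integers $B(n,N)$ by
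$$
\sum_{N\ge0}H_N(y)\frac{t^N}{N!}=\exp\Big(t(1-3y)+\frac{t^2}2\,y(1+y)\Big),
$$
$$
B(n,N):=[y^n]\ \frac{(1+2y)^{11}}{(1+y)^{n+16}}\,H_N(y).
$$
In particular $B(-1,N)=0$.

\medskip
{\bf Theorem.} {\it
\begin{enumerate}
\item[(A)] For $c\ge4$,
$$
\deg\overline{Pon_c}=\binom{2c-4}{c-2}\frac{(c+2)(c-2)(c-3)}{960}\,V(c).
$$
\item[(B)] For $0\le j\le5$ and $c+j\ge4$,
$$
p_{c,j}=\Cat_{c+j-5}\,B(5-j,\,2c+5-j)+\Cat_{c+j-4}\,B(4-j,\,2c+5-j).
$$
\item[(C)] For all $c$ we have $d_{c,0}=B(c+1,3c+2)$, and more generally
$$
d_{c,l}=[y^{c+1}]\ \frac{(1+2y)^{11}}{(1+y)^{c+17}}
\sum_{k=0}^l\binom lk(2y^2+2y-1)^kH_{3c+2-k}(y).
$$
\end{enumerate}
}

{\it Remarks.}
\begin{enumerate}
\item[2.1] For $c=5,\dots,9$, part (C) gives
$$
d_{c,0}=2540,\ \ 583020,\ \ 99951390,\ \ 16059395240,\ \ 2598958192572.
$$
These are the five numbers of \cite{ES2}. As there, $d_{c,0}$ is the degree of
the variety of Darboux curves times the number of polygons inscribed in its
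general member. We do not study the second factor.

\item[2.2] As $c\to\infty$,
$$
\deg\overline{Pon_c}\sim\frac{4^c\,c^{17/2}}{3840\sqrt\pi},\qquad
d_{c,0}\sim e^{-6}\,\frac{(3c+2)!}{2^{c+1}\,c!\,(c+1)!}.
$$
The first estimate follows from Stirling's formula. For the second, expand
$H_{3m-1}$. The quotient of $d_{c,0}$ by the last fraction is
$$
\sum_{k=0}^m\frac{2^k\,m!\,(m-1)!}{(m-k)!\,(m-1+2k)!}\
[y^k]\frac{(1+2y)^{11}(1-3y)^{m-1+2k}}{(1+y)^{k+16}} .
$$
The $k$-th term tends to $(-6)^k/k!$. Its absolute value is at most
$2^k(m+k)^{-k}\,[y^k](1-3y)^{-m-3k-26}\le156^k/k!$, so dominated convergence
applies.

\item[2.3] The values $6867$ and $618$ of \cite{Se} are incompatible with each
other, for a reason independent of the Theorem. Fix a line $d$ and consider the
Poncelet pairs of degree $6$ with $d\subset C$. If $d$ touches $S$, then
$(S,C-d)$ is an arbitrary Poncelet pair of degree $5$ with this tangent.
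Otherwise the moving part of $\Lambda$ is composed with the involution of $S^*$
defined by $d$, and such pairs depend on $10$ parameters only. So exactly
$p_{5,1}$ pairs lie over the linear system of sextics through $d$ and $14$
general points. They are isolated on the intersection of $17$ general hyperplanes
containing this system, and they persist when the hyperplanes move. Hence
$p_{6,0}\ge p_{5,1}$. The Khovanskii--Teissier inequalities for the nef classes
$\mu,h,\zeta$ on $X$ give $p_{5,1}^5\ge p_{5,0}^4\,p_{5,5}$. Here $p_{5,5}=42$
is the degree of the Grassmannian of lines in $\PP^6$. Thus $p_{5,0}=6867$ forces
$p_{6,0}>2400$.
\end{enumerate}

We shall deduce the Theorem from a statement about surfaces. Let $\Sigma$ be a
smooth projective surface with canonical class $K$, and let $L_0,L_1,L_2$ be line
bundles on $\Sigma$. On the Hilbert scheme $\Sigma^{[m]}$ denote by $b_k$ and
$a_k$ the Chern roots of $L_1^{[m]}$ and $L_2^{[m]}$, and put
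$\mu=c_1(\OO^{[m]})-c_1((L_0^{-1})^{[m]})$. Consider
$$
G:=\sum_{m\ge0}\int_{\Sigma^{[m]}}e^{t\mu}\prod_{k=1}^m\frac{z+qb_k}{A+a_k}
\ \in\ \QQ[A^{\pm1},t][[z,q]].
$$
By the implicit function theorem there are unique series
$u,v,r\in\QQ[A^{\pm1}][[z,q]]$ with constant term $A$ such that
\begin{equation}\label{uvr}
4q=u^2-v^2,\qquad 4z=v(r^2-v^2),\qquad A=u-\frac{r^2-v^2}{u+v}.
\end{equation}
We write $s:=u+v$.

\medskip
{\bf Proposition.} {\it If $\Sigma$ is toric, then
\begin{align*}
G={}&\Big(\frac{4uv}{s^2}\Big)^{L_1^2/2}
\Big(\frac s{2u}\Big)^{L_1L_2}
\Big(\frac uA\Big)^{L_2^2/2}
\Big(\frac{v+r}{u+r}\sqrt{\frac uv}\,\Big)^{KL_1}
\Big(\frac{u+r}{s}\sqrt{\frac Au}\,\Big)^{KL_2}\\
&\cdot\Big(\frac{2rs}{(u+r)(v+r)}\Big)^{K^2}
\Big(\frac{uv}{Ar}\Big)^{\chi(\OO_\Sigma)}
\exp\Big(\frac{t^2}8(r^2-v^2)L_0^2\Big)\\
&\cdot\exp\Big(\frac t2\big((u-v)L_0L_1+(A-u)L_0L_2+(s-r-A)KL_0\big)\Big).
\end{align*}
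}

{\it Remark} 2.4. By the universality theorem of \cite{EGL}, the formula then
holds for all $\Sigma$; we shall not need this. Lehn's formula is the case
$q=t=0$, $A=1$. In his variable $T$ one has $u=v=(1-2T)r$ and
$r=(1-2T)/(1-6T+6T^2)$.

\medskip
{\it Proof of parts (B) and (C) of the Theorem.}
Take $\Sigma=P^*$ and $L_0,L_1,L_2=\OO(1),\OO(2),\OO(-1)$. The powers of $s$, of
$u+r$ and of $A$ cancel, and the Proposition reads
$$
G=\frac{2^{15}\,u\,v^6r^8}{(v+r)^{15}}
\exp\Big(t\Big(A+\frac{3r-5v}2\Big)+\frac{t^2}8(r^2-v^2)\Big).
$$
Define $y$ by $r=v(1+2y)$. The exponent becomes
$tA-tv(1-3y)+\frac12t^2v^2y(1+y)$. Therefore
\begin{equation}\label{der}
(\partial_t-A)^kG\,\big|_{t=0}
=\frac uv\,\frac{(1+2y)^8}{(1+y)^{15}}\,(-v)^kH_k(y).
\end{equation}

For $0\le i\le m$, $n=m-i$ and $N=3m-1-i-l\ge0$ put
$$
I(i,l):=\int_Yc_i(\OO(2)^{[m]})\,\mu^l\zeta^N .
$$
The direct image of $\zeta^N$ on $\Hilb$ is the coefficient of $\zeta^{-1}$ in
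the expansion at infinity of $\zeta^N/\prod(\zeta-\mu-a_k)$. The substitution
$\zeta=\mu-A$ gives
\begin{equation}\label{coef}
I(i,l)=(-1)^{m-1}\,[A^{-1}z^nq^i]\ (\partial_t-A)^N\partial_t^{\,l}G\,\big|_{t=0}.
\end{equation}

We regard this coefficient as a Cauchy integral and change variables from
$(A,z,q)$ to $(v,y,q)$. By (\ref{uvr}),
$$
u=v\sqrt{1+4q/v^2},\qquad z=v^3y(1+y),\qquad A=u-\frac{4v^2y(1+y)}{u+v}.
$$
This change is biholomorphic between neighborhoods of the circles
$\{|v|=1,\ y=q=0\}$ and $\{|A|=1,\ z=q=0\}$. It satisfies $A=v$ on the first
circle, and $z/y$ is a unit. So it matches the homology classes of the tori of
integration. To find its Jacobian, put $\rho=r^2-v^2$ and keep $q$ fixed. Then
$$
\frac{\partial(A,z)}{\partial(v,\rho)}
=\Big(\frac vu+\frac\rho{us}\Big)\frac v4+\frac\rho{4s}=\frac{r^2}{4u},
\qquad
\frac{\partial(A,z)}{\partial(v,y)}=\frac{vr^3}u .
$$
The factor $u$ cancels against the one in (\ref{der}). Writing
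$\partial_t=(\partial_t-A)+A$ in (\ref{coef}), we get
\begin{equation}\label{master}
\begin{split}
I(i,l)=(-1)^{m-1}[v^{3n-1}y^nq^i]\ &\frac{(1+2y)^{11}}{(1+y)^{n+16}}\\
&\cdot\sum_{k=0}^l\binom lkA^k(-v)^{N+l-k}H_{N+l-k}(y).
\end{split}
\end{equation}
The variable $q$ now occurs only in $A$.

For $i=0$ we may set $q=0$, so that $A=v(1-2y-2y^2)$. Together with Lemma 1.2
this gives (C).

For (B) take $l=1$ and $i=c+j-4$, so that $n=5-j$ and $N=2c+5-j$. The binomial
series for $u$ and the identity $1/(u+v)=(u-v)/4q$ yield
$$
[q^i]A=-2(-1)^iv^{1-2i}\big(\Cat_{i-1}+\Cat_i\,y(1+y)\big).
$$
Since $N+1-2i=3n-1$ and $m+N+i$ is even, the term $k=1$ of (\ref{master}) equals
$$
2\,\Cat_{i-1}B(n,N)+2\,\Cat_iB(n-1,N).
$$
The term $k=0$ vanishes if $i>0$. If $i=0$ it equals $d_{c,0}$, which is zero
because then $c\le4$. Now (B) follows from Lemma 1.2.
\hfill$\Box$

\medskip
{\it Proof of part (A) of the Theorem.}
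We make the case $j=0$ of (B) explicit. Put $N=2c+5$ and $N_k=\binom Nk$. The
coefficients of $y,\dots,y^5$ in $H_N$ are
\begin{gather*}
N_2-3N_1,\qquad 3N_4-9N_3+10N_2,\qquad 15N_6-45N_5+60N_4-36N_3,\\
105N_8-315N_7+450N_6-360N_5+138N_4,\\
945N_{10}-2835N_9+4200N_8-3780N_7+2070N_6-558N_5 .
\end{gather*}
Furthermore
\begin{align*}
(1+2y)^{11}(1+y)^{-20}&=1+2y-10y^2+55y^4+\cdots,\\
(1+2y)^{11}(1+y)^{-21}&=1+y-11y^2+11y^3+44y^4-154y^5+\cdots.
\end{align*}
Hence
\begin{align*}
B(4,N)={}&105N_8-315N_7+480N_6-450N_5\\
&+228N_4+18N_3-100N_2+55,\\
B(5,N)={}&945N_{10}-2835N_9+4305N_8-4095N_7+2355N_6\\
&-423N_5-489N_4+297N_3+154N_2-132N_1-154 .
\end{align*}
These satisfy
\begin{multline*}
(N-11)B(5,N)+4(N-14)B(4,N)\\
=\tfrac1{240}(N-1)(N-10)(N-11)(N-12)(N-14)\,V\big(\tfrac{N-5}2\big).
\end{multline*}
Indeed, both sides are polynomials of degree $11$ in $N$, and their values at
$N=0,\dots,11$ are $9$ times
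$$
-154,\ 0,\ 504,\ 924,\ 357,\ -252,\ -290,\ -28,\ 105,\ 56,\ 0,\ 0.
$$
Since $\Cat_{c-4}/\Cat_{c-5}=4(N-14)/(N-11)$ for $c\ge4$, we obtain
$$
p_{c,0}=\tfrac1{120}\,\Cat_{c-5}\,(c+2)(2c-5)(2c-7)(2c-9)\,V(c).
$$
It remains to note that
$$
8(2c-5)(2c-7)(2c-9)\,\Cat_{c-5}=(c-2)(c-3)\binom{2c-4}{c-2}.
$$
\hfill$\Box$

\section{The generating series $G$}

In this section we prove the Proposition. Localization expresses $G$ through one
series attached to $\mathbb C^2$, and only the first terms of its logarithm will
be needed.

For the box $\square$ in row $i$ and column $j$ of a partition $\lambda$, let $a$
and $l$ be its arm and leg lengths, and put
$\gamma_\square=(j-1)\eps_1+(i-1)\eps_2$. Define
$$
e_\lambda:=\prod_{\square\in\lambda}
\big((a+1)\eps_1-l\eps_2\big)\big((l+1)\eps_2-a\eps_1\big),\qquad
{\cal Z}:=\sum_\lambda\frac{q^{|\lambda|}}{e_\lambda}
\prod_{\square\in\lambda}\frac{M+\gamma_\square}{A+\gamma_\square}.
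$$
Transposing partitions shows that $\cal Z$ is symmetric in $\eps_1,\eps_2$. Put
$$
\theta:=q\,\partial_q,\qquad F:=\eps_1\eps_2\log{\cal Z},\qquad E:=\theta F.
$$
We use one more variable $x$, denote $\partial_x$ by a prime, and set
$$
D:=x(x-q),\qquad U:=Ax-(A-M)q .
$$

{\bf Lemma 3.1.} {\it There is a series $\Psi\in\QQ(M,A,\eps_1,\eps_2)[[x,q]]$
with $\Psi|_{x=0}={\cal Z}$ and
$$
\eps_1^2D\Psi''+\eps_1U\Psi'+\eps_1\eps_2\,\theta\Psi+(x-q)\Psi=0 .
$$}

{\it Proof.} Let $J_\lambda$ be the Jack polynomials with parameter $\alpha$,
normalized as in \cite{St}. The hypergeometric series ${}_0F_1^{(\alpha)}(b;\xi)$
in the variables $\xi_0,\dots,\xi_\nu$ is
$$
f=\sum_\lambda J_\lambda(\xi)\prod_{\square\in\lambda}
\frac{\alpha}{\big(b+j-1-\frac{i-1}\alpha\big)(\alpha a+l+1)(\alpha a+l+\alpha)}.
$$
With $\partial_k=\partial/\partial\xi_k$, it satisfies
\begin{equation}\label{KY}
\xi_0\partial_0^2f+\Big(b-\frac\nu\alpha\Big)\partial_0f+
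\frac1\alpha\sum_{k=1}^\nu\frac{\xi_0\partial_0f-\xi_k\partial_kf}{\xi_0-\xi_k}=f.
\end{equation}
This is the confluent case of the system of Kaneko \cite{K} and Yan \cite{Y} for
${}_2F_1^{(\alpha)}$; see also \cite{W}, Prop.~4.9. We substitute
$$
\alpha=-\frac{\eps_1}{\eps_2},\qquad b=\frac A{\eps_1},\qquad
\xi_0=-\frac x{\eps_1^2},\qquad \xi_1=\dots=\xi_\nu=-\frac q{\eps_1^2},
$$
and call the result $\Psi$. Multiplied by $q-x$, equation (\ref{KY}) becomes the
equation of the Lemma with $M=-\nu\eps_2$.

Each $J_\lambda$ is a polynomial in the power sums which does not depend on the
number of variables. So the coefficients of $\Psi$ are polynomials in $\nu$. We
may therefore replace $\nu$ by $-M/\eps_2$, with $M$ an indeterminate, and the
equation remains true.

By \cite{St}, Theorem 5.4, the value of $J_\lambda$ at $\nu$ variables equal to
$1$ is $\prod_\square(\nu-(i-1)+\alpha(j-1))$. Under our substitution
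\begin{gather*}
\nu-(i-1)+\alpha(j-1)=-\frac{M+\gamma_\square}{\eps_2},\qquad
b+j-1-\frac{i-1}\alpha=\frac{A+\gamma_\square}{\eps_1},\\
\prod_\square(\alpha a+l+1)(\alpha a+l+\alpha)=(-\eps_2^{-2})^{|\lambda|}e_\lambda .
\end{gather*}
It follows that $\Psi|_{x=0}=\cal Z$.
\hfill$\Box$

\medskip
Write $\Psi={\cal Z}\exp(\Phi/\eps_1)$, so that $\Phi|_{x=0}=0$. The equation
becomes
\begin{equation}\label{ric}
D\,(\Phi'^2+\eps_1\Phi'')+U\Phi'+x-q+E+\eps_2\,\theta\Phi=0 .
\end{equation}

{\bf Lemma 3.2.} {\it The coefficients of the series $\Phi$, $E$ and $F$ lie in
the ring $R=\QQ[M,A^{\pm1}][[\eps_1,\eps_2]]$.}

\medskip
{\it Proof.} Let $\varphi_n$ be the part of $\Phi'$ which is homogeneous of
degree $n$ in $(x,q)$, and let $g_n=[q^{n+1}]E$. The part of degree $n+1$ of
(\ref{ric}) says that
$$
U\varphi_n+g_nq^{n+1}+\eps_1D\varphi_n'+\eps_2\,\theta\!\int_0^x\!\varphi_n\,dx
$$
equals $q-x$ if $n=0$, and $-D\sum_{k=0}^{n-1}\varphi_k\varphi_{n-1-k}$ if $n>0$.
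As a function of $(\varphi_n,g_n)$, the displayed expression is an $R$-linear map
between free modules of rank $n+2$. Modulo $(\eps_1,\eps_2)$ it is bijective, by
division with remainder by $U$. So its determinant is a unit of $R$, and the
Lemma follows by induction on $n$.
\hfill$\Box$

\medskip
By symmetry we may now write, modulo terms of degree $\ge3$ in $\eps_1,\eps_2$,
$$
F\equiv F_0+(\eps_1+\eps_2)F_1+(\eps_1+\eps_2)^2F_2+\eps_1\eps_2F_3 ,
$$
and we put $E_k=\theta F_k$.

From now on $z=Mq$, so that $u,v,r\in\QQ[M,A^{\pm1}][[q]]$. Set $\tau=M/v$ and
$\sigma=1-\tau$. The relations (\ref{uvr}) give
\begin{gather*}
4\tau q=r^2-v^2,\qquad 4\sigma q=u^2-r^2,\qquad r^2=\tau u^2+\sigma v^2,\\
\sigma u=A-M,\qquad s(s-A)=r^2+uv .
\end{gather*}
Differentiating $(A-M)/u+M/v=1$, $u^2-v^2=4q$ and $r^2=v^2+4Mq/v$, we find the
following derivatives.
\begin{equation}\label{tab}
\renewcommand{\arraystretch}{2.2}
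\begin{array}{c|ccc}
 & u & v & r\\ \hline
\theta & \dfrac{u(r^2-v^2)}{2r^2} & \dfrac{v(r^2-u^2)}{2r^2}
 & \dfrac{r^4+(u^2+v^2)r^2-3u^2v^2}{4r^3}\\
\partial_M & \dfrac{v(u-v)}{r^2} & \dfrac{u(u-v)}{r^2}
 & \dfrac{(u-v)(r^2+3uv)}{2r^3}\\
\partial_A & \dfrac{v^2}{r^2} & \dfrac{uv}{r^2} & \dfrac{u(3v^2-r^2)}{2r^3}
\end{array}
\end{equation}

{\bf Lemma 3.3.} {\it We have
\begin{align*}
E_0&=\frac{(u-A)(u+2v-A)}4, & E_1&=\frac{s-r-A}2,\\
E_3&=-\frac{(u^2-r^2)(r^2-v^2)}{16r^4}, &
E_2-E_3&=\frac{(u-r)(r-v)(3uv-r^2)}{4r^4}.
\end{align*}}

{\it Proof.} Write $\Phi=\Phi_0+\eps_1\Phi_1+\eps_2\Phi_2+\cdots$. We solve
(\ref{ric}) order by order, using the series
$$
w:=u\sqrt{1-4x/u^2}.
$$
It takes the values $u,r,v$ at $x=0,\sigma q,q$. Moreover $w'=-2/w$ and
$16D=(u^2-w^2)(v^2-w^2)$. Put
$$
Q:=(x-\sigma q)w=\tfrac14w(r^2-w^2).
$$

{\bf Order 0.} The expression $Q^2-U^2$ is a cubic polynomial in $x$ with leading
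coefficient $-4$. It vanishes at $x=0$ and $x=q$, because $\sigma u=A-M$ and
$\tau v=M$. Comparing the coefficients of $x^2$, we get
\begin{gather*}
Q^2-U^2=-4D(x-q+\tilde E),\\
\tilde E=\tfrac14(A^2-u^2)+2\tau q=\tfrac14(u-A)(u+2v-A).
\end{gather*}
So $\tilde E$ and the power series
$$
\frac{Q-U}{2D}=\frac{\sigma(w-u)}{2x}+\frac{\tau(w-v)}{2(x-q)}
=-\frac{2\sigma}{u+w}-\frac{2\tau}{v+w}
$$
solve (\ref{ric}) for $\eps_1=\eps_2=0$. The recursion of Lemma 3.2 has only one
solution, so they are $E_0$ and $\Phi_0'$. In particular $2D\Phi_0'+U=Q$, and
$$
\Phi_0=w-u-(A-M)\log\frac{u+w}{2u}-M\log\frac{v+w}s .
$$
Using $w\,\theta w=u\,\theta u=v\,\theta v+2q$ and $\theta\Phi_0|_{x=0}=0$, we
obtain
$$
\theta\Phi_0=\frac{r^2-v^2}2\Big(\frac1{v+w}-\frac1s\Big).
$$

{\bf Order 1.} The coefficients of $\eps_1$ and $\eps_2$ in (\ref{ric}) are
$$
Q\Phi_1'+D\Phi_0''+E_1=0,\qquad Q\Phi_2'+\theta\Phi_0+E_1=0 .
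$$
At $x=\sigma q$ we have $Q=0$ and $w=r$. So the second equation gives
$$
E_1=\frac{(u-r)(v-r)}{2s}=\frac{s-r-A}2,\qquad\mbox{and then}\qquad
\frac{d\Phi_2}{dw}=\frac1{w+v}-\frac1{w+r}.
$$
The first equation reads
$$
\frac{w^2-r^2}2\,\frac{d\Phi_1}{dw}=
\frac{(u^2-w^2)(v^2-w^2)}{4w}
\Big(\frac\sigma{(u+w)^2}+\frac\tau{(v+w)^2}\Big)-E_1 .
$$
Thus $d\Phi_1/dw$ is a rational function of $w$ with simple poles. It is regular
at $w=r$, since the right-hand side must vanish at $x=\sigma q$. Its residues at
$0,-u,-v$ are $-\frac12,1,1$, and it behaves like $1/(2w)$ at infinity. Hence
$$
\frac{d\Phi_1}{dw}=\frac1{w+u}+\frac1{w+v}-\frac1{w+r}-\frac1{2w}.
$$
For $\Omega:=\Phi_1-\Phi_2$ it follows that
$$
\Omega=\log\frac{w+u}{2\sqrt{uw}},\qquad
\theta\Omega=-\frac{(u-w)^2}{2w^2}\cdot\frac{\theta u}u .
$$

{\bf Order 2.} Put $(\eps_1,\eps_2)=(\eps,0)$ and then $(\eps,-\eps)$ in
(\ref{ric}), and take the coefficients of $\eps^2$. The unknown second-order
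terms of $\Phi'$ appear multiplied by $Q$. So at $x=\sigma q$ we get
$$
E_2=-D(\Phi_1'^2+\Phi_1''),\qquad E_3=D(\Omega'^2+\Omega'')-\theta\Omega .
$$
If $df/dw=g$, then $f'^2+f''=4w^{-2}(g^2+dg/dw-g/w)$. At $w=r$ the value of
$-4D/w^2$ is $\kappa:=(u^2-r^2)(r^2-v^2)/(4r^2)$. Therefore
\begin{align*}
E_2&=\kappa\Big(\frac2{(u+r)(v+r)}-\frac3{r(u+r)}-\frac3{r(v+r)}
+\frac{11}{4r^2}\Big),\\
E_3&=\kappa\Big(\frac2{r(u+r)}-\frac5{4r^2}\Big)
+\frac{(u-r)^2(r^2-v^2)}{4r^4}=-\frac\kappa{4r^2}.
\end{align*}
Subtraction gives the formula for $E_2-E_3$.
\hfill$\Box$

\medskip
{\bf Lemma 3.4.} {\it We have
\begin{gather*}
\theta^2F_0=\frac{r^2-v^2}4,\qquad
\theta\partial_MF_0=\frac{u-v}2,\qquad
\theta\partial_AF_0=\frac{A-u}2,\\
\partial_M^2F_0=\log\frac{4uv}{s^2},\qquad
\partial_M\partial_AF_0=\log\frac s{2u},\qquad
\partial_A^2F_0=\log\frac uA,\\
\partial_MF_1=\log\Big(\frac{v+r}{u+r}\sqrt{\frac uv}\,\Big),\qquad
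\partial_AF_1=\log\Big(\frac{u+r}s\sqrt{\frac Au}\,\Big),\\
F_2-F_3=\log\frac{2rs}{(u+r)(v+r)},\qquad 12F_3=\log\frac{uv}{Ar}.
\end{gather*}}

{\it Proof.} For the first line, differentiate $4E_0=(s-A)^2-v^2$ by means of
(\ref{tab}) and use $s(s-A)=r^2+uv$.

In the other seven identities both sides vanish at $q=0$. So it suffices to
compare their images under $\theta$. On the left we use the first line, Lemma 3.3
and (\ref{tab}). On the right we use the first row of (\ref{tab}), which gives
$$
\theta\log s=\frac{r^2-uv}{2r^2},\qquad
\theta\log(u+r)=\frac{r^3+ur^2+v^2r-3uv^2}{4r^3},
$$
and the same formula for $\theta\log(v+r)$ with $u$ and $v$ exchanged. In the
order of the statement, both sides yield
\begin{gather*}
-\frac{(u-v)^2}{2r^2},\qquad-\frac{v(u-v)}{2r^2},\qquad\frac{r^2-v^2}{2r^2},\\
\frac{(u-v)(2rs-r^2-3uv)}{4r^3},\qquad\frac{2rvs+ur^2-3uv^2-2r^3}{4r^3},\\
\frac{(u-r)(r-v)(3uv-r^2)}{4r^4},\qquad-\frac{3(u^2-r^2)(r^2-v^2)}{4r^4}.
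\end{gather*}
\hfill$\Box$

\medskip
{\it Proof of the Proposition.} The substitution $z=Mq$ is injective on power
series, so we may keep it. Linearize $L_0,L_1,L_2$ for the action of the torus.
At a fixed point $o\in\Sigma$ let $\eps_1(o),\eps_2(o)$ be the weights of the
cotangent space, and $l_k(o)$ the weight of $L_k$.

A fixed point of $\Sigma^{[m]}$ is given by a monomial ideal, that is, by a
partition $\lambda_o$, at each $o$. The product of its tangent weights is
$\prod_oe_{\lambda_o}$ (\cite{ES1}). The weights of $L_k^{[m]}$ there are the
$l_k(o)+\gamma_\square$ with $\square\in\lambda_o$, and $\mu$ restricts to
$\sum_o|\lambda_o|\,l_0(o)$. By the localization formula, the equivariant version
of $G$ is
$$
\prod_o{\cal Z}\big(qe^{tl_0(o)},\,M+l_1(o),\,A+l_2(o);\ \eps_1(o),\eps_2(o)\big).
$$
Since $\Sigma^{[m]}$ is projective, this product is a power series in the weights
of the torus, and its part of degree $0$ is $G$. So $\log G$ is the part of
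degree $0$ of
$$
\sum_o\frac{F\big(qe^{tl_0(o)},\,M+l_1(o),\,A+l_2(o);\ \eps_1(o),\eps_2(o)\big)}
{\eps_1(o)\,\eps_2(o)} .
$$
By Lemma 3.2 the numerators are power series in the weights, and only their
quadratic terms contribute. We sum these terms by the localization formula on
$\Sigma$, where $\eps_1+\eps_2$ represents $K$ and $\eps_1\eps_2$ represents
$c_2(\Sigma)$. With $\nabla=tL_0\,\theta+L_1\partial_M+L_2\partial_A$ the result
is
$$
\log G=\int_\Sigma\Big(\frac12\nabla^2F_0+K\,\nabla F_1+K^2F_2+c_2(\Sigma)F_3\Big).
$$
By Noether's formula, the last two terms contribute
$K^2(F_2-F_3)+12\chi(\OO_\Sigma)F_3$. Inserting Lemma 3.4 and
$\theta F_1=(s-r-A)/2$ gives the Proposition.
\hfill$\Box$

\end{document}
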